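\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp and global averaging of DM NLS]{Sharp and global-in-time averaging of dispersion managed nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the one-dimensional NLS with nonlinearity $|u|^\alpha u$ and strong dispersion management of period $2\eps$ with its averaged equation. For $\alpha\ge1$ the two solutions differ by $O(\eps)$ in the Sobolev space of the initial datum, from $H^1$ down to $L^2$ if $\alpha\le4$ and down to the scaling critical space if $\alpha>4$. For $0<\alpha<1$ the error is $O(\eps)$ in $L^2$ and $O(\eps^\alpha)$ in $H^1$. The order $\eps$ cannot be improved for any nonzero $H^1$ datum. If the average dispersion is negative and $\alpha\ge4$, the estimate holds uniformly on the whole time axis for arbitrary $H^1$ data. To show this, we prove large data scattering for the averaged equation in the energy space.
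\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{DM}
i\partial_tu+\Bigl(\lambda+\frac1\eps d_0\Bigl(\frac t\eps\Bigr)\Bigr)\partial_x^2u+|u|^\alpha u=0,\qquad u(x,0)=\varphi(x),
\end{equation}
with $x,t\in\R$ and $\alpha>0$. The number $\lambda\in\R$ is the average dispersion, often written $d_{\rm av}$, the parameter $\eps>0$ is small, and $d_0$ is the $2$-periodic function equal to $1$ on $[0,1)$ and to $-1$ on $[1,2)$. The equation models pulses in an optical fiber made of short segments whose dispersions are large and of alternating sign.

Put $T_\theta=e^{i\theta\partial_x^2}$, $F(z)=|z|^\alpha z$, and
\[
D(\tau)=\int_0^\tau d_0\in[0,1],\qquad N(\theta,f)=T_{-\theta}F(T_\theta f).
\]
The substitution $u=T_{D(t/\eps)}v_\eps$ turns \eqref{DM} into
\begin{equation}\label{osc}
i\partial_tv_\eps+\lambda\partial_x^2v_\eps+N(D(t/\eps),v_\eps)=0,\qquad v_\eps(0)=\varphi.
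\end{equation}
Taking the mean over the fast variable gives the equation of Gabitov and Turitsyn \cite{GT},
\begin{equation}\label{av}
i\partial_tv+\lambda\partial_x^2v+\int_0^1N(r,v)\,dr=0,\qquad v(0)=\varphi,
\end{equation}
whose well-posedness is studied in \cite{CHL}.

For $\alpha=2$, Zharnitsky, Grenier, Jones and Turitsyn \cite{ZGJT} obtained an error of order $\eps$ for smooth data, with a loss of three derivatives, and Choi, Kang and Lee \cite{CKL} treated $H^1$ data. The closest earlier result is that of Choi and Lee \cite{CL}: if $\alpha\ge2$ and $\varphi\in H^1$, then $v_\eps\to v$ in $H^1$, without a rate, on compact subintervals of the lifespan of $v$. Campos, Murphy and Van Hoose \cite{CMV} proved global-in-time averaging for \emph{fast} dispersion management, a different regime in which the dispersion stays bounded and the limit is the usual NLS.

Small solutions of \eqref{av} scatter in suitable spaces when $\lambda\ne0$ and $\alpha>2$, see \cite{CLL,KaM}. For large data and $\lambda<0$, Kawakami and Murphy \cite{KaM} proved scattering in $\Sigma=\{f\in H^1:xf\in L^2\}$ when $\alpha>3+\sqrt5$. They left the range $4\le\alpha\le3+\sqrt5$ open.

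Our first theorem covers all powers, allows rough data, and gives the rate. Let
\[
s_\alpha=\max\Bigl\{0,\frac12-\frac2\alpha\Bigr\}.
\]
Solutions are defined in Section \ref{sec:prelim}. In $H^1$ they are the usual ones.

\begin{theorem}\label{thm:local}
Let $\lambda\in\R$, $\alpha>0$, $s_\alpha\le s\le1$ and $K,M>0$. Set $\beta=1$ if $\alpha\ge1$ or $s=0$, and $\beta=\alpha$ otherwise. There are $\eps_0,C>0$, depending only on these parameters, with the following property. If $v$ solves \eqref{av} in $H^s$ on $[-M,M]$ and $\|v\|_{L^\infty([-M,M],H^s)}\le K$, then for $0<\eps\le\eps_0$ the solution $v_\eps$ exists on $[-M,M]$ and
\begin{equation}\label{upper}
\|v_\eps-v\|_{L^\infty([-M,M],H^s)}\le C\eps^\beta.
\end{equation}
On the other hand, for every nonzero $\varphi\in H^1$,
\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps^{-1}\|v_\eps-v\|_{L^\infty([0,\eps],L^2)}>0.
\end{equation}
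\end{theorem}

The dependence on the time interval disappears when one controls
\[
S(v,J)=\Bigl(\int_J\int_0^1\|T_rv(t)\|_{L^\infty}^\alpha\,dr\,dt\Bigr)^{1/\alpha}.
\]

\begin{theorem}\label{thm:cond}
Let $\lambda\ne0$. Suppose that $\alpha\ge4$ and $X=H^s$ with $s_\alpha\le s\le1$, or that $\alpha>2$ and $X=\Sigma$. Let $v$ solve \eqref{av} in $X$ on an interval $J\ni0$, with $\|\varphi\|_X\le K$ and $S(v,J)\le A$. Then for $0<\eps\le\eps_0$ the solution $v_\eps$ exists on $J$ and
\[
\sup_{t\in J}\|T_{-\lambda t}(v_\eps(t)-v(t))\|_X\le C\eps,
\]
where $\eps_0,C>0$ depend only on $\lambda,\alpha,X,K,A$. If $J=\R$, then $T_{-\lambda t}v_\eps(t)$ and $T_{-\lambda t}v(t)$ converge in $X$ as $t\to\pm\infty$.
\end{theorem}

We verify the hypothesis on $S$ for large data.

\begin{theorem}\label{thm:global}
Let $\|\varphi\|_{H^1}\le K$ and assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda<0$ and $\alpha\ge4$;
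\item[(b)] $\lambda>0$, $\alpha=4$ and $\|\varphi\|_{L^2}^2\le\mu_0<\mu_*:=\frac\pi2\sqrt{3\lambda}$.
\end{enumerate}
Then $v$ is global and $S(v,\R)\le A$. For $0<\eps\le\eps_0$ the solution $v_\eps$ is global too, and
\[
\sup_{t\in\R}\|v_\eps(t)-v(t)\|_{H^1}\le C\eps.
\]
The constants $A,\eps_0,C$ depend only on $\lambda,\alpha,K$ and, in case {\rm(b)}, on $\mu_0$.
\end{theorem}

Since $T_\theta$ is unitary on $H^1$, this translates at once to the original equation.

\begin{corollary}
In the situation of Theorem \ref{thm:global}, the solution $u_\eps$ of \eqref{DM} is global for $0<\eps\le\eps_0$, and
\[
\sup_{t\in\R}\|u_\eps(t)-T_{D(t/\eps)}v(t)\|_{H^1}\le C\eps.
\]
As $t\to\pm\infty$, the functions $T_{-\lambda t-D(t/\eps)}u_\eps(t)$ and $T_{-\lambda t}v(t)$ converge in $H^1$, and their limits differ by at most $C\eps$.
\end{corollary}

\begin{remark}
(i) For $\alpha\le4$ and $s=0$, conservation of mass and Proposition \ref{prop:lwp} make Theorem \ref{thm:local} applicable to every $\varphi\in L^2$ and every $M$. For $\alpha>4$ the index $s_\alpha$ is scaling critical; see \cite{Ko} for ill-posedness results below it. We do not claim \eqref{upper} as new when $\alpha=2$ and $s=1$, the case of \cite{CKL}. We do not know whether $\beta=\alpha$ is optimal when $\alpha<1$ and $s>0$.

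(ii) If $\varphi\in\Sigma$ in Theorem \ref{thm:global}, then $v$ remains in $\Sigma$ by \eqref{gronwall} and Proposition \ref{prop:lwp}, and it scatters in $\Sigma$ by Theorem \ref{thm:cond}. This settles the range $4\le\alpha\le3+\sqrt5$ mentioned above.

(iii) Let $\lambda>0$, $4\le\alpha<8$ and $\varphi\in H^1$. Global existence of $v_\eps$ for small $\eps$ is asserted in \cite{CL}, but the argument there lets $\eps$ depend on the time interval, and we do not use the assertion. Theorem \ref{thm:local} gives existence for $|t|\le c/\eps$. Indeed, the mass and energy of \eqref{av} control the $H^1$ norm in this range \cite{CHL}, and $v_\eps$ conserves mass. If the comparison is restarted at multiples of $2\eps$ about one unit apart, each step changes the energy of $v_\eps$ by $O(\eps)$.
\end{remark}

The proof in \cite{CL} integrates by parts in time, which puts two derivatives on the nonlinearity. We use the accumulated dispersion $\theta=\lambda t+D(t/\eps)$ as the variable of integration instead. The two Duhamel terms then become integrals of the same function of $\theta$ against densities that differ by $O(\eps)$, so no derivative is needed. This change of variables was used by Murphy and Van Hoose \cite{MV} to prove Strichartz estimates for dispersion managed equations.

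The bound on $S$ follows the compactness and rigidity scheme of Kenig and Merle \cite{KM}. For $\alpha=4$ it also uses Dodson's theorems \cite{D1,D2} and Murphy's idea \cite{Mu} that the usual NLS governs the averaged equation at large scales. The rigidity step uses a single Fourier mode of an interaction virial functional, cf.\ \cite{PV}. A virial identity for \eqref{av} was derived earlier in \cite{CHoL}.

Section \ref{sec:prelim} contains notation and the basic estimates. Theorems \ref{thm:local} and \ref{thm:cond} are proved in Section \ref{sec:av}, and Theorem \ref{thm:global} in Section \ref{sec:global}.

\section{Preliminary Results}\label{sec:prelim}

We always assume $\eps\le1/(2+2|\lambda|)$. For $t\in\R$ and $0\le r\le1$ define
\[
\gamma_\eps(t,r)=\lambda t+D(t/\eps)\quad(\eps>0),\qquad\gamma_0(t,r)=\lambda t+r,\qquad\gamma_*(t,r)=\lambda t.
\]
If $\gamma$ is one of these functions, let $N_\gamma(t,f)=\int_0^1N(\gamma(t,r),f)\,dr$ and consider
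\begin{equation}\label{duh}
w(t)=w(t_0)+i\int_{t_0}^tN_\gamma(t',w(t'))\,dt'.
\end{equation}
For the function $T_{\lambda t}w(t)$, this is Duhamel's formula for \eqref{osc} if $\gamma=\gamma_\eps$, for \eqref{av} if $\gamma=\gamma_0$, and for
\begin{equation}\label{nls}
i\partial_tu+\lambda\partial_x^2u+|u|^\alpha u=0
\end{equation}
if $\gamma=\gamma_*$. We treat two settings together.
\begin{enumerate}
\item[(L)] $X=H^s$ with $s_\alpha\le s\le1$, all time intervals lie in $[-M,M]$, and $\Theta=[-|\lambda|M,|\lambda|M+1]$.
\item[(G)] $\lambda,\alpha,X$ are as in Theorem \ref{thm:cond}, time intervals are arbitrary, and $\Theta=\R$.
\end{enumerate}
The function $\gamma_*$ occurs only in (G). Constants may depend on $\lambda,\alpha,X$, and on $M$ in (L). They never depend on $\eps$ or otherwise on the time interval.

Write $[f]_\theta=\|T_\theta f\|_{L^\infty}$ and $q=\max\{\alpha,1\}$. For $z:I\to X$ put
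\begin{gather*}
\|z\|_{\gamma,I}=\Bigl(\int_I\int_0^1[z(t)]_{\gamma(t,r)}^q\,dr\,dt\Bigr)^{1/q},\\
\|z\|_{Y_\gamma(I)}=\sup_I\|z\|_X+\|z\|_{\gamma,I},\qquad
\|z\|_{V(I)}=\sup_I\|z\|_X+\operatorname{Var}_Iz,
\end{gather*}
where $\operatorname{Var}$ is the total variation in $X$. The last norm is used only for piecewise absolutely continuous functions. By H\"older's inequality,
\begin{equation}\label{holder}
\int_I\int_0^1[z(t)]_{\gamma(t,r)}^\alpha\,dr\,dt\le|I|^{1-\alpha/q}\|z\|_{\gamma,I}^\alpha,
\end{equation}
and the power of $|I|$ is absent in (G). A \emph{solution} in $X$ is a function $w\in C(I,X)$ that satisfies \eqref{duh} and has $\|w\|_{\gamma,I'}<\infty$ for all compact $I'\subset I$. The last condition is automatic if $X=\Sigma$ or $s>1/2$.

\begin{lemma}\label{lem:N}
Let $\alpha>0$ and $\nu=\min\{\alpha,1\}$, and let $X$ be $\Sigma$ or $H^s$ with $0\le s\le1$. Uniformly in $\theta$,
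\begin{equation}\label{lip}
\begin{aligned}
\|N(\theta,f)-N(\theta,g)\|_X\lesssim{}&([f]_\theta+[g]_\theta)^\alpha\|f-g\|_X\\
&+([f]_\theta+[g]_\theta)^{\alpha-\nu}[f-g]_\theta^\nu\|g\|_X.
\end{aligned}
\end{equation}
For $X=L^2$ the second term can be omitted. In particular, $\|N(\theta,f)\|_X\lesssim[f]_\theta^\alpha\|f\|_X$.
\end{lemma}

\begin{proof}
The real differential of $F$ satisfies
\[
|F'(a)|\lesssim|a|^\alpha,\qquad|F'(a)-F'(b)|\lesssim(|a|+|b|)^{\alpha-\nu}|a-b|^\nu.
\]
This gives the case $s=0$ and, by the chain rule, the case $s=1$. For $0<s<1$ let $\delta_hu=u(\cdot+h)-u$ and apply the same two bounds, using
\[
\delta_hF(u)=\int_0^1F'(u+\tau\delta_hu)\,\delta_hu\,d\tau,\qquad
\|u\|_{\dot H^s}^2=c_s\int_\R\frac{\|\delta_hu\|_{L^2}^2}{|h|^{1+2s}}\,dh.
\]
For $\Sigma$ use in addition that $L=T_\theta xT_{-\theta}=x+2i\theta\partial_x$ obeys the chain rule $LF(u)=F_z(u)Lu-F_{\bar z}(u)\overline{Lu}$.
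\end{proof}

Gronwall's inequality in $L^2$ now shows that solutions are unique. Applied in $X$, it shows that every solution satisfies
\begin{equation}\label{gronwall}
\|w\|_{V(I)}\le C\|w(t_0)\|_X\exp\bigl(C\|w\|_{\gamma,I}^\alpha\bigr).
\end{equation}
Mass is conserved because $\langle N(\theta,f),f\rangle_{L^2}$ is real.

\begin{lemma}\label{lem:str}
In both settings,
\begin{gather}
\Bigl\|\sup_{t\in I}[z(t)]_\theta\Bigr\|_{L^q_\theta(\Theta)}\lesssim\|z\|_{V(I)},\label{max}\\
\|z\|_{Y_\gamma(I)}\lesssim\|z\|_{V(I)},\qquad
\|z\|_{\gamma_\eps,I}\lesssim(|I|+\eps)^{1/q}\|z\|_{V(I)}\quad(\eps\ge0).\label{str}
\end{gather}
If $I$ is partitioned into intervals $I_n$, $c_n=\|z\|_{V(I_n)}$ and $c=\sup_nc_n$, then
\begin{equation}\label{saw}
\|z\|_{Y_\gamma(I)}\lesssim c+\Bigl(\kappa\,c^{q-1}\sum_nc_n\Bigr)^{1/q}
\end{equation}
with $\kappa=1$. One can take $\kappa=\eps$ if $\gamma\in\{\gamma_0,\gamma_\eps\}$ and $|I_n|\le\eps$ for all $n$.
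\end{lemma}

\begin{proof}
We start from the classical estimate
\[
\|T_\theta f\|_{L^p_\theta(\R,L^\infty)}\lesssim\|f\|_{\dot H^\sigma},\qquad4\le p<\infty,\quad\sigma=\tfrac12-\tfrac2p.
\]
It follows from the $TT^*$ argument, the Hardy--Littlewood--Sobolev inequality, and the kernel bound $|\int e^{ix\xi-i\theta\xi^2}|\xi|^{-2\sigma}d\xi|\lesssim|\theta|^{-2/p}$. For the kernel bound, take absolute values on $|\xi|\le|\theta|^{-1/2}$ and use van der Corput's lemma elsewhere. Choosing $p=\max\{\alpha,4\}$ gives $\|[f]_\theta\|_{L^q(\Theta)}\lesssim\|f\|_X$ for $X=H^s$. For $X=\Sigma$ the same inequality follows from $[f]_\theta\lesssim(1+|\theta|)^{-1/2}\|f\|_\Sigma$. Since
\[
[z(t)]_\theta\le[z(t_0)]_\theta+\int_I[z'(t')]_\theta\,dt'+\sum_{\text{jumps }j\text{ of }z}[j]_\theta,
\]
Minkowski's inequality proves \eqref{max}.

Next consider the image under $\gamma$ of the measure $dt\,dr$ on $I\times[0,1]$. It is supported in $\Theta$. A value $\theta$ can be taken only when $0\le\theta-\lambda t\le1$, which confines $t$ to an interval of length at most $\ell=\min\{|I|,1/|\lambda|\}$. For $\gamma_0$ the image therefore has density at most $\ell$. The function $\gamma_\eps$ is affine on each cell $[n\eps,(n+1)\eps]$, with slope at least $1/(2\eps)$ in modulus, and at most $\ell/\eps+2$ cells contribute. Its density is thus at most $2\ell+4\eps$. For $\gamma_*$ the density is at most $1/|\lambda|$. Since $\ell\lesssim1$, \eqref{str} follows from \eqref{max}. Summing the $q$th powers of \eqref{str} over the $I_n$ gives \eqref{saw}.
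\end{proof}

\section{Averaging Theorems}\label{sec:av}

The proofs rest on two lemmas. The first is a perturbation estimate of the usual type, with constants independent of $\eps$.

\begin{lemma}\label{lem:stab}
Assume $\alpha>1$ or $X=L^2$. For each $B>0$ there are $\delta_0,C_B>0$ such that the following holds. Let $w$ solve \eqref{duh} on $J\ni t_0$, and let $\widetilde w\in C(J,X)$ satisfy $\|\widetilde w\|_{Y_\gamma(J)}\le B$. If the residual
\[
R(t)=\widetilde w(t)-w(t_0)-i\int_{t_0}^tN_\gamma(t',\widetilde w(t'))\,dt'
\]
satisfies $\|R\|_{Y_\gamma(J)}\le\delta\le\delta_0$, then $\|\widetilde w-w\|_{Y_\gamma(J)}\le C_B\delta$.
\end{lemma}

\begin{proof}
The two time directions are alike, so let $t_0=\min J$. Split $J$ into at most $1+(B/\eta)^q$ intervals $I$ with $\|\widetilde w\|_{\gamma,I}\le\eta$. On such an interval, with left endpoint $a$, the difference $z=\widetilde w-w$ satisfies
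\[
z(t)=z(a)-R(a)+R(t)+i\int_a^t\bigl(N_\gamma(t',\widetilde w)-N_\gamma(t',w)\bigr)dt'.
\]
By \eqref{holder}, \eqref{lip} with $g=\widetilde w$, and \eqref{str}, the continuous function $y(t)=\|z\|_{Y_\gamma([a,t])}$ obeys
\[
y\le C(\|z(a)\|_X+\delta)+C\bigl((\eta+y)^\alpha+B(\eta+y)^{\alpha-1}\bigr)y,
\]
where $C\ge1$ and the term containing $B$ is absent if $X=L^2$. Fix $\eta=\eta(B)$ so that the coefficient of $y$ on the right is at most $1/2$ for $y\le\eta$. By continuity, $y\le2C(\|z(a)\|_X+\delta)$ on $I$ whenever this bound is less than $\eta$. As $z(t_0)=R(t_0)$, induction over the intervals proves the claim for small $\delta_0$.
\end{proof}

The second lemma shows that a solution of the averaged equation nearly solves the oscillating one.

\begin{lemma}\label{lem:key}
Let $w$ solve \eqref{duh} with $\gamma=\gamma_0$ on $J\ni0$, and let $\|w\|_{V(J)}\le B$. Then
\[
R(t)=i\int_0^t\bigl(N_{\gamma_0}(t',w(t'))-N_{\gamma_\eps}(t',w(t'))\bigr)dt'
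\]
satisfies $\|R\|_{Y_{\gamma_\eps}(J)}\le C_B\eps^\beta$, where $\beta=1$ if $\alpha\ge1$ or $X=L^2$, and $\beta=\alpha$ otherwise.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $B$. It suffices to take $J=[0,b]$, negative times being treated in the same way. Let $t_n=n\eps$ and $I_n=[t_n,t_{n+1})\cap J$, and let $w^\flat$ be the step function equal to $w(t_n)$ on $I_n$. Then $\|w^\flat\|_{V(J)}\le B$. For $z\in\{w,w^\flat\}$ and $\gamma\in\{\gamma_0,\gamma_\eps\}$, Lemma \ref{lem:N}, \eqref{holder} and \eqref{str} give
\begin{equation}\label{cells}
\int_{I_n}\|N_\gamma(t,z(t))\|_X\,dt\lesssim\eps,\qquad\int_J\|N_\gamma(t,z(t))\|_X\,dt\lesssim1.
\end{equation}

We first replace $w$ by $w^\flat$. By \eqref{cells}, the numbers $\|w-w^\flat\|_{V(I_n)}$ are $O(\eps)$ and have bounded sum. Hence \eqref{saw} with $\kappa=\eps$ yields $\|w-w^\flat\|_{Y_\gamma(J)}\lesssim\eps$ for both choices of $\gamma$. Define $R^\flat$ like $R$, with $w^\flat$ in place of $w$. Then \eqref{lip} and H\"older's inequality give
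\[
\|R-R^\flat\|_{V(J)}\lesssim\eps^\beta.
\]
By \eqref{str}, it remains to estimate $R^\flat$.

On $I_n$ write $R^\flat(t)=R^\flat(t_n)+(R^\flat(t)-R^\flat(t_n))$. The second summand is $O(\eps)$ in $Y_{\gamma_\eps}(J)$, again by \eqref{cells} and \eqref{saw}. The first is a step function vanishing at $0$, with jumps $e_n=R^\flat(t_{n+1})-R^\flat(t_n)$ for $t_{n+1}\le b$. So it is enough to show
\begin{equation}\label{jumps}
\sum_n\|e_n\|_X\lesssim\eps.
\end{equation}

Let $\rho_n^0$ and $\rho_n^\eps$ be the densities of the images of $dt\,dr$ on $I_n\times[0,1]$ under $\gamma_0$ and $\gamma_\eps$. Then
\[
e_n=i\int_\Theta(\rho_n^0-\rho_n^\eps)(\theta)\,N(\theta,w(t_n))\,d\theta.
\]
With $y=\theta-\lambda t_n$, the densities are
\[
\rho_n^0=\bigl|\{t\in[0,\eps]:0\le y-\lambda t\le1\}\bigr|,\qquad
\rho_n^\eps=\begin{cases}\frac{\eps}{1+\lambda\eps}\mathbf 1_{[0,1+\lambda\eps]}(y),&n\text{ even},\\[3pt]
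\frac{\eps}{1-\lambda\eps}\mathbf 1_{[\lambda\eps,1]}(y),&n\text{ odd}.\end{cases}
\]
They coincide if $\lambda=0$. Otherwise put $h=|\lambda|\eps\le1/2$. Both densities lie in $[0,2\eps]$ and vanish for $y\notin[-h,1+h]$, and they differ by at most $2\eps h$ for $h<y<1-h$. Thus
\[
|\rho_n^0-\rho_n^\eps|\le2\eps h\,\mathbf 1_{\{0\le y\le1\}}+2\eps\,\mathbf 1_{\{|y|\le h\}}+2\eps\,\mathbf 1_{\{|y-1|\le h\}}.
\]
The points $\lambda t_n$ have spacing $h$. For fixed $\theta$, the first indicator is therefore nonzero for at most $1+1/h$ values of $n$, and each of the others for at most three. It follows that
\[
\sum_n|\rho_n^0(\theta)-\rho_n^\eps(\theta)|\le15\eps\qquad\text{for all }\theta.
\]
Together with Lemma \ref{lem:N} and \eqref{max}, this gives
\[
\sum_n\|e_n\|_X\lesssim\eps\int_\Theta\sup_{t\in J}[w(t)]_\theta^\alpha\,d\theta\lesssim\eps,
\]
which is \eqref{jumps}.
\end{proof}

We also need an existence time that depends only on the norm of the datum, even when $s=s_\alpha$.

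\begin{proposition}\label{prop:lwp}
For every $K>0$ there is $\tau>0$ such that, if $0\le\eps\le\tau$, $\|f\|_X\le K$ and $I\ni t_0$ is a compact interval of length at most $\tau$, then \eqref{duh} with $\gamma=\gamma_\eps$ and $w(t_0)=f$ has a solution on $I$. It satisfies $\sup_I\|w\|_X\le2K$ and $\|w\|_{\gamma_\eps,I}\le1$.
\end{proposition}

\begin{proof}
Consider the set of $w\in C(I,L^2)$ with $\sup_I\|w\|_X\le2K$ and $\|w\|_{\gamma_\eps,I}\le\eta$. It is closed in $C(I,L^2)$ by Fatou's lemma, because $\|\cdot\|_X$ and $[\cdot]_\theta$ are lower semicontinuous on $L^2$. Let $\Phi w(t)=f+i\int_{t_0}^tN_{\gamma_\eps}(t',w(t'))\,dt'$. For $w,\widetilde w$ in this set, $\Phi w$ is absolutely continuous in $X$, and Lemmas \ref{lem:N} and \ref{lem:str} give
\begin{gather*}
\operatorname{Var}_I\Phi w\le C\eta^\alpha K,\qquad\|\Phi w\|_{\gamma_\eps,I}\le C\tau^{1/q}(1+\eta^\alpha)K,\\
\sup_I\|\Phi w-\Phi\widetilde w\|_{L^2}\le C\eta^\alpha\sup_I\|w-\widetilde w\|_{L^2}.
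\end{gather*}
Choosing first $\eta\le1$ and then $\tau$ small makes $\Phi$ a contraction of the set into itself.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:cond}]
Put $w=T_{-\lambda t}v$ and $w_\eps=T_{-\lambda t}v_\eps$. In Theorem \ref{thm:local} let $J=[-M,M]$. There Proposition \ref{prop:lwp} and uniqueness bound $\|w\|_{\gamma_0,J}$ in terms of $K$ and $M$. In Theorem \ref{thm:cond} this norm equals $S(v,J)$. In either case \eqref{gronwall} and \eqref{str} give a constant $B$, depending only on the stated parameters, with
\[
\|w\|_{V(J)}+\|w\|_{Y_{\gamma_\eps}(J)}\le B.
\]

Suppose that $\alpha>1$ or $X=L^2$. Apply Lemma \ref{lem:stab} to the solution $w_\eps$ and the approximation $w$, whose residual is estimated in Lemma \ref{lem:key}. For small $\eps$ we get
\begin{equation}\label{error}
\|w_\eps-w\|_{Y_{\gamma_\eps}(I)}\le C\eps\le1
\end{equation}
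on every interval $I\subset J$ containing $0$ on which $w_\eps$ exists. Proposition \ref{prop:lwp}, used with the bound $B+1$, extends $w_\eps$ in steps of fixed length. Hence \eqref{error} holds with $I=J$. By \eqref{gronwall}, both $w$ and $w_\eps$ have finite variation, so they converge as $t\to\pm\infty$ when $J=\R$.

The remaining case is $\alpha\le1$ and $X=H^s$ with $s>0$, in setting (L). The result for $L^2$ provides $w_\eps$ on $J$ with $\|w_\eps-w\|_{\gamma_\eps,J}\lesssim\eps$. By \eqref{gronwall}, Proposition \ref{prop:lwp} and uniqueness, $w_\eps$ is a solution in $H^s$ on $J$ for small $\eps$. For $z=w_\eps-w$, Lemma \ref{lem:key}, \eqref{lip} and \eqref{holder} give
\[
\|z(t)\|_{H^s}\lesssim\eps^\alpha+\|z\|_{\gamma_\eps,J}^\alpha+\Bigl|\int_0^t\bigl([w_\eps]_{\gamma_\eps}+[w]_{\gamma_\eps}\bigr)^\alpha\|z\|_{H^s}\,dt'\Bigr|.
\]
Gronwall's inequality finishes the proof of \eqref{upper}.

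We turn to \eqref{lower}. Let $\varphi\in H^1$ and $g=\int_0^1N(r,\varphi)\,dr$. Near $t=0$ the functions $w_\eps$ and $w$ are bounded and Lipschitz in $H^1$, uniformly in $\eps$. Since $N:\R\times H^1\to L^2$ is continuous and $D(\tau)=\tau$ on $[0,1]$, rescaling time in \eqref{duh} gives
\[
\eps^{-1}(w_\eps-w)(\eps\tau)\longrightarrow i\int_0^\tau\bigl(N(r,\varphi)-g\bigr)dr\quad\text{in }L^2,\qquad0\le\tau\le1.
\]
If \eqref{lower} fails, this limit vanishes for every $\tau$. Then the free waves $U=T_r\varphi$ and $V=T_rg$ satisfy $V=F(U)$ for $0\le r\le1$. In the sense of distributions,
\[
\partial_r(U\overline V)=i\partial_x(U_x\overline V-U\overline V_x).
\]
Here $U\overline V=|U|^{\alpha+2}$ is real and $\re(U_x\overline V-U\overline V_x)=-\frac{\alpha}{\alpha+2}\partial_x|U|^{\alpha+2}$. Taking imaginary parts gives $\partial_x^2|U|^{\alpha+2}=0$. An integrable affine function is zero, so $\varphi=0$.
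\end{proof}

\section{Global Bounds for the Averaged Equation}\label{sec:global}

We now assume (a) or (b) of Theorem \ref{thm:global} and work in setting (G). Let $\cA=H^1$ in case (a) and $\cA=\{f\in H^1:\|f\|_{L^2}^2\le\mu_0\}$ in case (b). Define
\begin{gather*}
P(f)=\frac{\|f\|_{L^{\alpha+2}}^{\alpha+2}}{\alpha+2},\qquad m(f)=\max_{0\le r\le1,\ x\in\R}|T_rf(x)|,\\
\cE(f)=\|f\|_{L^2}^2+\|f'\|_{L^2}^2-\frac2\lambda\int_0^1P(T_rf)\,dr.
\end{gather*}
Conservation of mass and energy \cite{CHL} says that $\cE$ is constant along $H^1$ solutions of \eqref{av}. In case (b), the sharp Gagliardo--Nirenberg inequality \cite{We} reads
\begin{equation}\label{GN}
P(f)\le\frac{\lambda}{2\mu_*^2}\|f\|_{L^2}^4\|f'\|_{L^2}^2.
\end{equation}
So in both cases $\cE(f)\gtrsim\|f\|_{H^1}^2$ on $\cA$. By Lemma \ref{lem:N}, $N(\theta,\cdot)$ is Lipschitz on bounded subsets of $H^1$, uniformly in $\theta$. Thus \eqref{av} defines a continuous global flow on $\cA$, which commutes with translations. In this section $v$ always denotes a solution of \eqref{av} with values in $\cA$, and $w=T_{-\lambda t}v$.

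For $\alpha=4$ we use Dodson's theorems \cite{D1,D2}. After rescaling $x$, they state the following. \emph{If $\|u(0)\|_{L^2}\le K$ and either $\lambda<0$, or $\lambda>0$ and $\|u(0)\|_{L^2}^2\le\mu_0<\mu_*$, then the solution of \eqref{nls} is global, and $\|u\|_{L^6(\R^2)}$ is bounded in terms of $\lambda,K,\mu_0$.} Strichartz estimates then give
\begin{equation}\label{dodson}
\|u\|_{L^4(\R,L^\infty)}\le A_*=A_*(\lambda,K,\mu_0).
\end{equation}

\begin{lemma}\label{lem:flat}
For every $K>0$ there are $\eta,A_0>0$ such that, if $\|v(t)\|_{L^2}\le K$ and $m(v(t))\le\eta$ on an interval $I$, then $S(v,I)\le A_0$.
\end{lemma}

\begin{proof}
We may assume $I=[0,b]$. We use the linear estimates of Lemma \ref{lem:str} with $X=L^2$, $q=4$ and $\Theta=\R$.

Let $\alpha>4$ and $Z^4=\int_I\int_0^1\|T_rv\|_{L^\infty}^4\,dr\,dt$. The variation of $w$ in $L^2$ is at most $K\eta^{\alpha-4}Z^4$, so $Z\le CK(1+\eta^{\alpha-4}Z^4)$. For small $\eta$, continuity in $b$ gives $Z\le2CK$. This suffices because $S(v,I)^\alpha\le\eta^{\alpha-4}Z^4$.

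Let $\alpha=4$. Choose $C_0$ with $\|f\|_{\gamma_*,\R}\le C_0\|f\|_{L^2}$ for $f$ constant in time, and set $A_0=A_*+2C_0K+2$. By continuity in $b$, it is enough to show that $S(v,I)\le A_0$ implies $S(v,I)\le A_0-1$. Below, $O(1)$ and $o(1)$ refer to $\eta\to0$ with $K$ fixed, uniformly in $v$ and $b$.

If $z:\R\to L^2$ is absolutely continuous, $\|z'\|_{L^\infty L^2}=o(1)$ and $\|z'\|_{L^1L^2}=O(1)$, then
\begin{equation}\label{shift}
\sup_{|\ell|\le1/|\lambda|}\|z(\cdot+\ell)-z\|_{Y_{\gamma_*}(\R)}=o(1).
\end{equation}
This is \eqref{saw} for the intervals $[n,n+1)$, since $c_n\le3\int_{n-1/|\lambda|}^{n+1+1/|\lambda|}\|z'\|_{L^2}\,dt$.

Restrict $w$ to $I$ and extend it by $w(0)$ to the left and by $w(b)$ to the right. Then $\|w'\|_{L^\infty L^2}\le K\eta^4$ and $\|w'\|_{L^1L^2}\le KA_0^4$. So \eqref{shift} applies to $w$, and by \eqref{str} all time translates of $w$ are $O(1)$ in $Y_{\gamma_*}(\R)$. Let $g(t)=N(\lambda t,w(t))$ on $I'=\{t+r/\lambda:t\in I,\ 0\le r\le1\}$ and $g=0$ elsewhere. For $t\in I'$ we have $T_{\lambda t}w(t)=T_rv(t_1)$, where $t_1$ is the point of $I$ nearest to $t$ and $r=\lambda(t-t_1)\in[0,1]$. Hence $\|g\|_{L^\infty L^2}\le K\eta^4$. Also $\|g\|_{L^1L^2}\le K\|w\|_{\gamma_*,\R}^4=O(1)$, so \eqref{shift} applies to $G(t)=\int_0^tg$ as well.

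Writing $\ell=r/\lambda$, we have for $t\in I$
\begin{align*}
w(t)-w(0)-i\int_0^tN(\lambda t',w(t'))\,dt'
={}&i\int_0^1\!\!\int_0^t\bigl[N(\lambda(t'+\ell),w(t'))-g(t'+\ell)\bigr]dt'\,dr\\
&+i\int_0^1\bigl[G(t+\ell)-G(t)-G(\ell)\bigr]dr.
\end{align*}
By Lemma \ref{lem:N}, the variation of the first term on the right is at most
\[
C\sup_\ell\bigl(\|w(\cdot-\ell)\|_{\gamma_*,\R}+\|w\|_{\gamma_*,\R}\bigr)^4\|w(\cdot-\ell)-w\|_{L^\infty L^2}=o(1).
\]
The second term is $o(1)$ in $Y_{\gamma_*}(I)$, by \eqref{shift} and $\|G(\ell)\|_{L^2}=o(1)$. Thus $w$ solves \eqref{duh} for $\gamma_*$ up to a residual that is $o(1)$ in $Y_{\gamma_*}(I)$. Lemma \ref{lem:stab} and \eqref{dodson} give $\|w\|_{\gamma_*,I}\le A_*+o(1)$. The two half-lines outside $I$ contribute at most $2C_0K$. Using \eqref{shift} once more,
\[
S(v,I)\le\sup_\ell\|w(\cdot-\ell)\|_{\gamma_*,\R}\le A_*+2C_0K+o(1),
\]
which is at most $A_0-1$ for small $\eta$.
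\end{proof}

Define
\[
\Lambda(E)=\sup\{S(v,\R):\cE(v(0))\le E\},\qquad E_c=\sup\{E\ge0:\Lambda(E)<\infty\}.
\]

\begin{lemma}\label{lem:compact}
Suppose $E_c<\infty$ and $\eta>0$. Let $v_n$ be solutions with data $f_n$ such that
\[
\limsup_{n\to\infty}\cE(f_n)\le E_c,\qquad\max_{0\le r\le1}|T_rf_n(0)|\ge\eta,\qquad S(v_n,\R)\to\infty,
\]
the value $S(v_n,\R)=\infty$ being allowed. Then a subsequence of $(f_n)$ converges in $H^1$.
\end{lemma}

\begin{proof}
Recall that weak convergence in $H^1$ implies bounded pointwise convergence. Pass to a subsequence with $f_n\rightharpoonup f$ in $H^1$ and $|T_{r_n}f_n(0)|\ge\eta$, where $r_n\to r$. Then $|T_rf(0)|\ge\eta$, so $f\ne0$. Put $g_n=f_n-f$. We have $\|f_n\|_{L^2}^2=\|f\|_{L^2}^2+\|g_n\|_{L^2}^2+o(1)$, so $f,g_n\in\cA$ for large $n$. The Brezis--Lieb lemma \cite{BL} in $L^{\alpha+2}([0,1]\times\R)$ gives
\[
\cE(f_n)=\cE(f)+\cE(g_n)+o(1).
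\]
Suppose that $g_n\not\to0$ in $H^1$. Along a subsequence, $\cE(f)$ and $\cE(g_n)$ are then at most some $E'<E_c$. Let $z$ and $z_n$ solve \eqref{duh} for $\gamma_0$ with data $f$ and $g_n$. By $\Lambda(E')<\infty$, they are bounded in $Y_{\gamma_0}(\R)$ with $X=H^1$.

We claim that $z_n(t)\rightharpoonup0$ in $H^1$ for every $t$. The $z_n$ are uniformly bounded and uniformly Lipschitz in $H^1$. So each subsequence has a further subsequence that converges weakly, for every $t$, to a Lipschitz function. The map $N(\theta,\cdot)$ is weakly sequentially continuous on $H^1$, being bounded on bounded sets and compatible with pointwise convergence after applying $T_\theta$. By dominated convergence the limit solves \eqref{duh} with datum $0$, and hence vanishes. This proves the claim.

Put $U=T_{\lambda t+r}z(t)$, $U_n=T_{\lambda t+r}z_n(t)$ and $h_n=F(U+U_n)-F(U)-F(U_n)$. By the claim, $\|UU_n\|_{L^2_x}\to0$ for each $(t,r)$. This quantity is dominated by $C\|U\|_{L^\infty_x}\in L^\alpha(\R\times[0,1])$. Since $|h_n|\lesssim|UU_n|(|U|+|U_n|)^{\alpha-1}$, H\"older's inequality yields
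\[
\int_\R\int_0^1\|h_n\|_{L^2}\,dr\,dt\lesssim\Bigl(\int_\R\int_0^1\|UU_n\|_{L^2}^\alpha\,dr\,dt\Bigr)^{1/\alpha}\longrightarrow0.
\]
The integral of $\|h_n\|_{H^1}$ is bounded by Lemma \ref{lem:N}. By interpolation, the integral of $\|h_n\|_{H^{1/2}}$ tends to zero. Hence $z+z_n$, which equals $f_n$ at time $0$, has residual tending to zero in $V(\R)$ with $X=H^{1/2}$. As $s_\alpha<1/2$, Lemma \ref{lem:stab} applies in this space and shows that $S(v_n,\R)$ is bounded for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cK\subset\cA\setminus\{0\}$ be compact in $H^1$. There is no solution $v$ such that $v(t)$ is a translate of an element of $\cK$ for every $t$ in a half-line.
\end{lemma}

\begin{proof}
For $f,g\in H^1$ and $k,y\in\R$ let
\[
W_{f,g}(k,y)=\int e^{ikx}f(x+y)\overline{g(x-y)}\,dx=\int e^{i(2\xi+k)y}\widehat f(\xi)\overline{\widehat g(\xi+k)}\,d\xi.
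\]
The second formula shows that $\partial_y^jW_{f,g}(k,y)$ is jointly continuous in $(f,g,k,y)$ for $j\le2$, and that
\begin{equation}\label{cov}
W_{T_rf,T_rg}(k,y)=W_{f,g}(k,y+rk).
\end{equation}
Put $\Psi_u=W_{iF(u),u}+W_{u,iF(u)}$. It has the same continuity properties, and explicitly
\[
\Psi_u(k,y)=i\int e^{ikx}\bigl(|u(x+y)|^\alpha-|u(x-y)|^\alpha\bigr)u(x+y)\overline{u(x-y)}\,dx.
\]
Differentiating at $y=0$ and integrating by parts gives
\begin{equation}\label{psi1}
\Psi_u(k,0)=0,\qquad\partial_y\Psi_u(k,0)=\frac{2\alpha k}{\alpha+2}\int e^{ikx}|u|^{\alpha+2}\,dx.
\end{equation}
Moreover $\partial_y^2W_{f,g}(0,0)=-4\int f'\,\overline{g'}\,dx$, so for $u=T_rf$
\begin{equation}\label{psi2}
\partial_y^2\Psi_u(0,0)=-8\re\int i\,\partial_xF(u)\,\overline{\partial_xu}\,dx=-8\,\partial_rP(T_rf).
\end{equation}
The last equality follows from $\partial_ru=i\partial_x^2u$ for smooth $f$, and for $f\in H^1$ by approximation.

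Suppose that $v$ is a solution as in the statement. For $k>0$ consider
\[
M_k(t)=\frac1k\re\bigl(\overline{W_{v,v}}\;\partial_yW_{v,v}\bigr)(k,0),\qquad v=v(t).
\]
For fixed $k$ this function is bounded, because $v$ is bounded in $H^1$. We have $w\in C^1(\R,H^1)$ and $W_{v,v}(k,y)=W_{w,w}(k,y+\lambda tk)$. Thus \eqref{duh} and \eqref{cov} give, for $j=0,1$,
\[
\partial_t\partial_y^jW_{v,v}(k,0)=\lambda k\,\partial_y^{j+1}W_{v,v}(k,0)+\int_0^1\partial_y^j\Psi_{T_rv}(k,-rk)\,dr.
\]
Therefore $M_k'(t)=\cG_k(v(t))$, where, with $a_j=\partial_y^jW_{f,f}(k,0)$,
\begin{align*}
\cG_k(f)={}&\lambda\re\bigl(|a_1|^2+\overline{a_0}a_2\bigr)\\
&+\frac1k\re\int_0^1\Bigl(\overline{a_1}\,\Psi_{T_rf}(k,-rk)+\overline{a_0}\,\partial_y\Psi_{T_rf}(k,-rk)\Bigr)dr.
\end{align*}
Translating $f$ multiplies all $a_j$ and $\Psi_{T_rf}(k,\cdot)$ by the same phase, so $\cG_k$ is translation invariant.

Let $\mu=\|f\|_{L^2}^2$ and $p=\im\int\overline ff'\,dx$. As $k\to0$ we have $a_0\to\mu$, $a_1\to2ip$ and $a_2\to-4\|f'\|_{L^2}^2$. By \eqref{psi1}, \eqref{psi2} and the fundamental theorem of calculus in $y$,
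\[
\frac1k\Psi_{T_rf}(k,-rk)\to0,\qquad\frac1k\partial_y\Psi_{T_rf}(k,-rk)\to2\alpha P(T_rf)+8r\,\partial_rP(T_rf).
\]
Joint continuity makes these limits uniform on the compact set of $(r,f)\in[0,1]\times\cK$. Integrating by parts in $r$, we find that $\cG_k$ converges uniformly on $\cK$ to the continuous functional
\[
\cG_0(f)=-4\lambda\bigl(\mu\|f'\|_{L^2}^2-p^2\bigr)+\mu\Bigl((2\alpha-8)\int_0^1P(T_rf)\,dr+8P(T_1f)\Bigr).
\]
Note that
\[
\mu\|f'\|_{L^2}^2-p^2=\mu\,\|\partial_x(e^{-ipx/\mu}T_1f)\|_{L^2}^2>0.
\]
In case (a) it follows that $\cG_0>0$ on $\cK$. In case (b), applying \eqref{GN} to $e^{-ipx/\mu}T_1f$ gives
\[
\cG_0(f)\le-4\lambda\bigl(1-\mu_0^2/\mu_*^2\bigr)\bigl(\mu\|f'\|_{L^2}^2-p^2\bigr)<0.
\]
In either case, for a fixed small $k$ the derivative $M_k'$ has constant sign and stays away from zero on a half-line. This contradicts the boundedness of $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
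The functional $\cE$ is bounded on bounded subsets of $H^1$. By Theorem \ref{thm:cond}, it is therefore enough to prove $E_c=\infty$. Suppose that $E_c<\infty$. Take $\eta$ and $A_0$ from Lemma \ref{lem:flat}, for an $L^2$ bound valid on $\{f\in\cA:\cE(f)\le E_c+1\}$.

There are solutions $v_n$ with $\cE(v_n)\le E_c+1/n$ and $S(v_n,\R)\ge A_0+n$. By Lemma \ref{lem:flat} and translations in $t$ and $x$, we may assume that their data $f_n$ satisfy $\max_r|T_rf_n(0)|\ge\eta$. By Lemma \ref{lem:compact}, a subsequence converges in $H^1$ to some $f\in\cA$ with $\cE(f)\le E_c$ and $m(f)\ge\eta$. The solution $v$ with datum $f$ has $S(v,\R)=\infty$, since otherwise Lemma \ref{lem:stab} would bound $S(v_n,\R)$. We assume $S(v,[0,\infty))=\infty$; the argument for negative times is the same.

Let $\mathcal T=\{t\ge0:m(v(t))\ge\eta\}$, a closed set containing $0$. For each $t\in\mathcal T$, translate $v(t)$ so that the maximum defining $m$ is attained at $x=0$. By Lemma \ref{lem:compact}, these translates have compact closure $\cK_0$ in $H^1$.

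We claim that $[0,\infty)\subset\mathcal T+[0,L]$ for some $L$. If not, there are $t_n\in\mathcal T$ with $m(v(t))<\eta$ on $(t_n,t_n+n]$. Along a subsequence, translates of $v(t_n)$ converge to some $g\in\cK_0$. By continuity of the flow, the solution $\widetilde v$ with datum $g$ satisfies $m(\widetilde v(t))\le\eta$ for all $t\ge0$. Lemma \ref{lem:flat} gives $S(\widetilde v,[0,\infty))\le A_0$. Lemma \ref{lem:stab} then gives $S(v,[t_n,\infty))<\infty$ for large $n$. Since $S(v,[0,t_n])$ is finite, this is a contradiction.

Let $\cK$ be the image of $[0,L]\times\cK_0$ under the flow. It is compact, and its elements have mass $\|f\|_{L^2}^2>0$. By the claim, $v(t)$ is a translate of an element of $\cK$ for every $t\ge0$. This contradicts Lemma \ref{lem:rigid}, so $E_c=\infty$.
\end{proof}

\end{document}
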